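# Seedless Bose-Einstein condensation and exponential thermalization of massless bosons in kinetic theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Test particle simulations have shown that an over-populated gas of massless gluons with elastic collisions relaxes to a state with a Bose-Einstein condensate, if a seed of the condensate is inserted at a chosen time. We prove that the Boltzmann equation needs no seed. For homogeneous and isotropic systems, entropy production forces a condensate to appear in finite time at any degree of over-population. Only a lower bound on the matrix element is used. For the matrix elements employed in the simulations we construct global solutions that start without a condensate, create one, and converge exponentially fast to equilibrium in the total variation norm. In these solutions no power law steeper than $p^{-3/2}$ can persist down to zero momentum. For a constant cross section $\sigma$ and a large initial occupation $f_0$ below the scale $Q_s$, the onset time lies between two constant multiples of $1/(\sigma f_0^2Q_s^3)$.

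## I. INTRODUCTION

The gluons liberated in an ultra-relativistic heavy-ion collision are expected to fill the momenta below the saturation scale $Q_s$ very densely [1]. Blaizot et al. [2] observed that such a system is over-populated: it has more particles than any Bose-Einstein distribution of the same energy can hold. While elastic collisions dominate, the excess may go into a Bose-Einstein condensate (BEC). Number-changing processes may prevent this [3]. Here we ask what the elastic Boltzmann equation itself predicts.

The approach to condensation has been studied numerically in the small angle approximation [4] and with the full collision term [5], following earlier work on massive bosons [6]. Xu, Zhou, Zhuang and Greiner [7,8] followed the whole process with the transport model BAMPS. In Ref. [8] they found power laws $p^{-2}$ and $p^{-7/3}$ before the onset, and relaxation to the expected equilibrium after it. Their growth rate of the condensate is finite and nonzero if $|\mathcal M|^2/s$ is finite and nonzero at $s\to0$. It is also proportional to the condensate density, so the formation of the BEC had to be assumed. They chose an onset time and started from a seed of about one percent of the final condensate. The fate of the $p^{-2}$ law in the deep infrared was left open.

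Rigorous results on condensation concern nonrelativistic particles; see Ref. [9] for the relativistic framework. Lu constructed global measure-valued solutions [10]. For hard spheres, finite-time condensation was proved by Lu for concentrated initial data [11], and by Escobedo and Velázquez for all over-populated data [12]. Cai and Lu proved strong convergence to equilibrium at a rate $t^{-\nu}$ with $\nu<1/152$ [13]. Condensation has since been extended to more degenerate kernels that are monotone in the momentum transfer [14,15]. Screened gluon exchange is not monotone in this sense. For a condensate that is already present, well-posedness [16] and algebraic relaxation of a linearized equation [17] are known in low-temperature models.

In this work we prove the scenario of Ref. [8] and remove its seed assumption. The proof rests on two inequalities for the entropy production. The first limits the number of particles that a gas with small entropy production can hold at nonzero momentum, and it needs no monotonicity of the kernel. The second bounds the entropy deficit linearly by the entropy production of collisions with the condensate. To our knowledge this gives the first proof of finite-time condensation for the binary collision equation of massless bosons. We also know of no earlier exponential rate for a solution of a binary quantum Boltzmann equation that creates its own condensate.

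Section II sets up the kinetic equation. Section III treats the onset of the condensation, and Sec. IV the growth of the condensate and the thermalization. Section V is a summary. The longer derivations are given in the Appendixes.

## II. BOLTZMANN EQUATION WITH BOSE STATISTICS

We consider a homogeneous, isotropic gas of massless bosons and measure momenta in units of $Q_s$. After the angular integrations (Appendix A) the Boltzmann equation reads

$$p_1^2\,\partial_tf_1=\int dp_3\,dp_4\,W\,\big[f_3f_4(1+f_1)(1+f_2)-f_1f_2(1+f_3)(1+f_4)\big],\tag{1}$$

$$W=\frac1{256\pi^3}\int_{E-2q}^{E}dP\,\langle|\mathcal M|^2\rangle .\tag{2}$$

Here $E=p_1+p_2=p_3+p_4$, $q=\min_ip_i>0$, $P$ is the total momentum, and $s=E^2-P^2$. The brackets average over the azimuth around $\mathbf P$. We symmetrize $|\mathcal M|^2$ in the Mandelstam variables $\hat t$ and $\hat u$, which leaves Eq. (1) unchanged.

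Two matrix elements are used in Ref. [8]. A constant isotropic cross section, $|\mathcal M|^2=32\pi\sigma s$, gives

$$W=\kappa_0\,q^2\left(E-\tfrac23q\right),\qquad \kappa_0=\frac{\sigma}{2\pi^2}.\tag{3}$$

The gluon matrix element with screening mass $m_D$ is

$$|\mathcal M|^2=144\pi^2\alpha_s^2\,\frac{s^2}{\hat t\,(\hat t-m_D^2)}.\tag{4}$$

It is implemented there in a regularized form. For $s\le s_m=2\varepsilon(E+P)$ it is replaced by $144\pi^2\alpha_s^2s/m_D^2$. For $s>s_m$ it is restricted to $|\hat t|>|\hat t_{cut}|=m_D^2/[e(1+m_D^2/s_m)-1]$.

We use two conditions on the kernel, with positive constants $\kappa,\kappa_0,\kappa_1,\varepsilon$.

**(W1)** $W\ge\kappa\,q^2E/(1+qE)$.

**(W2)** $W$ is continuous, has the form (3) for $q\le\varepsilon$, and satisfies
$$W\le\kappa_1q^2E(1+qE),\qquad \int_0^EW\,dp_3\le\kappa_1p_1^2p_2^2 .$$

Condition (W1) holds whenever $|\mathcal M|^2\ge{\rm const}\cdot s/(1+s)$. For Eq. (4), with or without regularization, it holds with $\kappa\propto\alpha_s^2/(1+m_D^2)$. The constant cross section and the regularized gluon matrix element, for any $\varepsilon>0$, also satisfy (W2). These facts are checked in Appendix A.

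Gas and condensate are described together by the measure

$$G(dp)=N_0\,\delta_0(dp)+p^2f(p)\,dp\tag{5}$$

on $[0,\infty)$. The quantities $N_0=G(\{0\})$, $N=\int dG$ and $\mathcal E=\int p\,dG$ are $2\pi^2$ times the condensate, number and energy densities per internal degree of freedom.

Following Lu [10], we multiply Eq. (1) by a test function $\varphi$ and integrate. For the collision $y+z\to x+(y+z-x)$ let

$$k(x;y,z)=\frac{W}{x^2y^2z^2},\qquad \Delta\varphi(x;y,z)=\varphi(x)+\varphi(y+z-x)-\varphi(y)-\varphi(z),\tag{6}$$

with $k=0$ for $x\ge y+z$. Let $\mathcal K(x,y,z)$ be the sum of $k\Delta\varphi$ over the three choices of the first argument. The quartic terms cancel, and

$$\frac d{dt}\int\varphi\,dG=\frac12\iint G(dy)G(dz)\int x^2k\,\Delta\varphi\,dx+\frac13\iiint\mathcal K\,G(dx)G(dy)G(dz).\tag{7}$$

Under (W2), $k$ extends by continuity to the case where exactly one argument is zero. We set $k=0$ if two arguments are zero. Equation (7) then contains the processes $g+g\leftrightarrow g+g$ and $g+g\leftrightarrow g+c$ of gas and condensate particles, with the rates of Ref. [8]. A *measure solution* is a family $G_t$ of nonnegative measures that satisfies the time-integrated Eq. (7) for all bounded $\varphi$ with two bounded continuous derivatives.

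The rate equation $dN_0/dt\propto N_0$ would correspond to taking for $\varphi$ the indicator of $p=0$. This function is not admissible, since it misses particles that arrive through arbitrarily small momenta. Equation (7) therefore does not force $N_0$ to stay zero.

For given $N$ and $\mathcal E$ define

$$T=\Big(\frac{15\mathcal E}{\pi^4}\Big)^{1/4},\quad f_{eq}=\frac1{e^{p/T}-1},\quad N_{cr}(\mathcal E)=2\zeta(3)T^3,\quad N_0^{eq}=N-N_{cr}.\tag{8}$$

The system is over-populated if $N_0^{eq}>0$. Its equilibrium is then $G_{eq}=N_0^{eq}\delta_0+p^2f_{eq}\,dp$. For $f_{init}=f_0\,\theta(Q_s-p)$, over-population means $f_0>f_0^c\simeq0.154$.

## III. THE ONSET OF THE CONDENSATION

The entropy is $S=\int p^2h(f)\,dp$ with $h(f)=(1+f)\ln(1+f)-f\ln f$. It is at most the entropy $S_{eq}$ of $f_{eq}$, and we call $H=S_{eq}-S$ the entropy deficit. We write

$$g=\frac f{1+f},\qquad u=\sqrt g,\qquad \Gamma(a,b)=(a-b)\ln\frac ab\ge4(\sqrt a-\sqrt b)^2 .$$

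The entropy production of collisions among gas particles with momenta above $\rho\ge0$ is

$$D^g_\rho=\frac14\int_{q>\rho}dp_1dp_3dp_4\,W\prod_{i=1}^4(1+f_i)\;\Gamma(g_1g_2,g_3g_4).\tag{9}$$

For $\Lambda>1$, let $X_\Lambda$ be the set of states (5) with $N<\Lambda$, $\mathcal E<\Lambda$ and $S>1/\Lambda$. Every nonzero distribution function with finite number and energy belongs to some $X_\Lambda$. The letters $c$ and $C$ denote positive constants that may change from line to line and never depend on $\rho$.

**Proposition 1.** *Assume (W1). For every $\eta>0$ there is $d>0$, depending only on $\eta$ and $\Lambda$, such that for $G\in X_\Lambda$ and $0\le\rho\le d$,*

$$D^g_\rho\le\kappa d\quad\Longrightarrow\quad G\big((4\rho,\infty)\big)\le N_{cr}(\mathcal E)+\eta .\tag{10}$$

The proof is in Appendix B. It is familiar that small entropy production pushes the excess particles to *small* momenta [10,12]. For $\rho=0$, Eq. (10) says that they must be at *zero* momentum. The reason is that a soft cloud produces entropy at a rate that does not vanish with its momentum scale. A broad cloud does so by scattering on hard particles, and a thin shell does so by scattering on itself.

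**Theorem 1.** *Assume (W1). Consider any evolution of states (5) that starts from an over-populated state in $X_\Lambda$, conserves $N$ and $\mathcal E$, and obeys the H theorem $S(t)-S(0)\ge\int_0^tD_0^g\,dt'$. For every $\eta>0$, the total time during which the condensate falls short of equilibrium by more than $\eta$ satisfies*

$$\big|\{t:\ N_0(t)<N_0^{eq}-\eta\}\big|\le\frac{H(0)}{\kappa\,d(\eta,\Lambda)}.\tag{11}$$

*In particular, no such solution of Eq. (1) can exist without a condensate beyond the time $t_*=H(0)/[\kappa\,d(N_0^{eq}/2,\Lambda)]$.*

*Proof.* The state stays in $X_\Lambda$. At the times counted in Eq. (11) the gas holds more than $N_{cr}+\eta$ particles, so $D_0^g>\kappa d$. The time integral of $D_0^g$ is at most $H(0)$. ∎

The threshold is sharp, because for $N\le N_{cr}$ there is a stationary Bose-Einstein distribution without a condensate. The theorem covers the unregularized matrix element (4). If $m_D$ depends on time, the same proof bounds the integral of $\kappa(t)$ over the set in Eq. (11) by $H(0)/d$.

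## IV. GROWTH OF THE CONDENSATE AND THERMALIZATION

We now continue the evolution through the onset. The total variation norm is denoted by $\|\cdot\|$. For a state (5),
$$\|G-G_{eq}\|=|N_0-N_0^{eq}|+\int p^2|f-f_{eq}|\,dp .$$

**Theorem 2.** *Assume (W1) and (W2). Let $f_{init}$ be over-populated, with $\int e^{a_0p}p^2f_{init}\,dp<\infty$ for some $a_0>0$. Then there is a global measure solution with $G_0=p^2f_{init}\,dp$ that conserves $N$ and $\mathcal E$ and has the following properties.*

*(i) Equation (11) holds. There is a time $t_c\le t_*$ such that $N_0(t)=0$ for $t<t_c$ and $N_0(t)>0$ for $t>t_c$. If $f_{init}$ is bounded, then $t_c>0$.*

*(ii) For all sufficiently small $\delta$ and all $\tau>0$,*

$$\int_0^\tau G_t\big((0,\delta)\big)^2dt\le C\delta^3\Big(\tau+\ln\frac1\delta\Big).\tag{12}$$

*(iii) There is $\lambda>0$ such that, for all $t\ge0$,*

$$\|G_t-G_{eq}\|\le Ce^{-\lambda t/3}.\tag{13}$$

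*(iv) For a constant cross section and $f_{init}=f_0\theta(Q_s-p)$ with $f_0$ above an absolute constant, there are absolute constants $c,C$ such that*

$$\frac{c}{\sigma f_0^2Q_s^3}\le t_c\le\frac{C}{\sigma f_0^2Q_s^3}.\tag{14}$$

For the regularized gluon matrix element, $m_D$ may be fixed. It may also be computed self-consistently from the gas, with the weight $1/p$ tapered off below $\varepsilon$ (Appendix E).

Equation (12) decides what can become of the power laws of Ref. [8] in these solutions. Suppose that $f\ge Ap^{-r}$ for $\delta/2<p<\delta$. Within $[0,\tau]$ this can be true for a total time of at most
$$C_rA^{-2}\delta^{2r-3}\big[\tau+\ln(1/\delta)\big].$$
For $r>3/2$ this tends to zero with $\delta$. Hence neither $p^{-2}$ nor $p^{-7/3}$ extends to $p=0$, except possibly on a set of times of measure zero.

The rest of this section proves Theorem 2.

*The equation with an infrared cutoff.* In Eq. (7) we switch off every collision that involves a momentum in $(0,\rho)$, and we start from

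$$G^\rho_0=\rho^3\delta_0+p^2\big(f_{init}+\rho e^{-p}\big)\theta(p-\rho)\,dp .\tag{15}$$

The auxiliary terms disappear as $\rho\to0$. Until we take this limit, all quantities refer to the cutoff problem with small $\rho$. Appendix C shows that it has a global solution of the form (5), which conserves $N$ and $\mathcal E$ and satisfies

$$\frac{dS}{dt}=D^g_\rho+\kappa_0N_0D^c_\rho,\tag{16}$$

$$D^c_\rho=\iint_{x,y>\rho}dx\,dy\,(x+y)(1+f_x)(1+f_y)(1+f_{x+y})\,\Gamma(g_xg_y,g_{x+y}).\tag{17}$$

It is also shown there that $M_\delta=\int(1-p/\delta)_+\,dG$ obeys, for small $\delta$,

$$\frac{dM_\delta}{dt}\ge\Big[\frac{c_0\kappa_0}{\delta^3}\,G\big([2\delta,4\delta]\big)^2-\kappa_1N\Big]M_\delta+c\,\delta^3\theta(\delta-4\rho),\tag{18}$$

with an absolute constant $c_0>0$. Without its last term, Eq. (18) holds for all $\delta\le\varepsilon$. Luo and Liu [15] use a shell inequality of this type, and its logarithm, in the nonrelativistic problem.

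*The soft gas.* At the time $t=\delta^3$ we have $M_\delta\ge c\delta^6$. For $\delta>4\rho$ this follows from the last term of Eq. (18), and otherwise from $M_\delta(0)\ge\rho^3$. We divide Eq. (18) by $M_\delta$, integrate from $\delta^3$ to $\tau$, and use $M_\delta\le N$. The earlier times contribute at most $N^2\delta^3$, so

$$\int_0^\tau G\big([2\delta,4\delta]\big)^2dt\le C\delta^3\big[\tau+\ln(1/\delta)\big].$$

Summing over dyadic shells with the triangle inequality in $L^2(0,\tau)$ gives Eq. (12), uniformly in $\rho$.

*A lower bound on the condensate.* By Proposition 1 and Eq. (16), $G([0,4\rho])\ge\frac34N_0^{eq}$ except during a total time bounded independently of $\rho$. By Eq. (12) with $\delta=5\rho$, we have $G((0,4\rho])\le\frac14N_0^{eq}$ on $[0,1/\rho]$ except during a total time $C\rho^2$. So there is $t_1$, independent of $\rho$, such that every subinterval of $[0,1/\rho]$ of length $t_1$ contains a time with $N_0\ge\frac12N_0^{eq}$.

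For $\delta\le\rho$ we have $M_\delta=N_0$, and Eq. (18) gives $dN_0/dt\ge-\kappa_1NN_0$. Therefore

$$N_0(t)\ge\tfrac12N_0^{eq}e^{-\kappa_1Nt_1}\qquad\text{for }t_1\le t\le1/\rho .\tag{19}$$

*Relaxation of the entropy.* Hard particles split when they scatter on the condensate. In Appendix C we deduce from Eq. (19) that there are $a,B>0$, independent of $\rho$, with

$$\int e^{ap}\,dG_t\le B\qquad\text{for }0\le t\le1/\rho .\tag{20}$$

We can then apply the following inequality, proved in Appendix D.

**Proposition 2.** *Let $G\in X_\Lambda$ satisfy $\int e^{ap}dG\le B$, and let $f=0$ on $(0,\rho)$ with $\rho\ge0$ small. Then*

$$H+\Big(\int p^2|f-f_{eq}|\,dp\Big)^2\le C\,(D^c_\rho+\rho),\tag{21}$$

*where $C$ depends only on $\Lambda$, $a$ and $B$.*

No closeness to equilibrium is assumed. Equation (21) is a Bose counterpart of the inequality of Aizenman and Bak for coagulation and fragmentation [18], though the proof is different. For the classical Boltzmann equation, the role of exponential moments in such linear inequalities was determined in Ref. [19].

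Number conservation gives $|N_0-N_0^{eq}|\le\int p^2|f-f_{eq}|\,dp$. Equations (16), (19) and (21) thus imply, for some $\lambda>0$,

$$\frac{dH}{dt}\le-\lambda\big[H+(N_0-N_0^{eq})^2\big]+C\rho\qquad\text{on }[t_1,1/\rho].$$

With $\Xi=e^{-\lambda t}+\rho$ we obtain, for $t_1+1\le t\le1/\rho$,

$$H(t)+\int_{t-1}^t(N_0-N_0^{eq})^2dt'\le C\,\Xi .\tag{22}$$

*Relaxation of the distribution.* By Eq. (22) there is a time within $\min(1,\Xi^{1/3})$ before $t$ at which $|N_0-N_0^{eq}|\le C\Xi^{1/3}$. Since $dN_0/dt\ge-C$, it follows that $(N_0^{eq}-N_0(t))_+\le C\Xi^{1/3}$.

Next, $f$ and $f_{eq}$ have the same energy, $h'(f_{eq})=p/T$, and $-h''=1/[f(1+f)]$. Taylor's formula gives

$$H\ge\int p^2\frac{(f_{eq}-f)_+^2}{2f_{eq}(1+f_{eq})}\,dp .$$

The integral $\int p^2f_{eq}(1+f_{eq})\,dp$ is finite, so $\int p^2(f_{eq}-f)_+\,dp\le C\sqrt H$ by the Cauchy-Schwarz inequality. The measures $G_t$ and $G_{eq}$ have equal mass. Their distance is therefore twice the mass of $(G_{eq}-G_t)_+$, and

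$$\|G_t-G_{eq}\|\le C\,(e^{-\lambda t}+\rho)^{1/3}\qquad\text{for }0\le t\le1/\rho .\tag{23}$$

For $t<t_1+1$ this holds after enlarging $C$.

*Removal of the cutoff.* Appendix E shows that, along a sequence $\rho\to0$, the measures $G^\rho_t$ converge weakly for every $t$ to a measure solution with initial value $p^2f_{init}\,dp$. The total variation norm and the mass of an open set are lower semicontinuous. Hence Eq. (23) gives (iii), and Fatou's lemma gives (ii).

Suppose that the limit has $N_0(t)<N_0^{eq}-\eta$. Since $\limsup G_t^\rho([0,4\rho])\le N_0(t)$, Proposition 1 gives $D^g_\rho(t)>\kappa d$ for all small $\rho$ in the sequence. Equation (16) and Fatou's lemma then yield Eq. (11).

Finally, Eq. (18) gives $M_\delta(t)\ge e^{-\kappa_1N(t-t')}M_\delta(t')$ for $t>t'$. Letting first $\rho\to0$ and then $\delta\to0$, we find the same inequality for $N_0$. A condensate thus never disappears, and $t_c=\inf\{t:N_0(t)>0\}\le t_*$ is as stated in (i). The positivity of $t_c$ and part (iv) are proved in Appendix E. ∎

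## V. SUMMARY

We have shown that the elastic Boltzmann equation for over-populated massless bosons produces a condensate without a seed. The lower bound (W1), a uniform version of the requirement $|\mathcal M|^2/s\ne0$ at $s\to0$ in Ref. [8], is enough to exclude a condensate-free evolution beyond a finite time. For both matrix elements simulated there, and for every $f_0>f_0^c$, we have constructed solutions that pass through the onset and thermalize exponentially fast. In these solutions the $p^{-2}$ and $p^{-7/3}$ laws cannot persist in the deep infrared.

Some questions remain. The constant $d$ comes from a compactness argument, so we obtain no numerical values for $t_*$ and $\lambda$. We have not proved uniqueness. The bound $t_*$ does not depend on the regulator $\varepsilon$ at fixed $m_D$, but our rate $\lambda$ may. For the unregularized matrix element (4) we have Theorem 1 only, without a construction of global solutions. Anisotropy, expansion and number-changing processes are not included, so the results do not decide whether a condensate forms in heavy-ion collisions.

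## APPENDIX A: THE ISOTROPIC COLLISION KERNEL

Let $d\Gamma_i=d^3p_i/[2p_i(2\pi)^3]$. At fixed total four-momentum, the two-body phase space $d^3p_1d^3p_2\,\delta^{(4)}/(4p_1p_2)$ equals $dp_1d\phi/(4P)$, where $\phi$ is the azimuth around $\mathbf P$. Using this for both pairs gives

$$\int\prod_{i=1}^4d\Gamma_i\,(2\pi)^4\delta^{(4)}(p_1+p_2-p_3-p_4)\,(\cdots)=\frac1{256\pi^5}\int dp_1dp_3dp_4\,dP\,\langle\cdots\rangle .$$

The range of $P$ is from $\max(|p_1-p_2|,|p_3-p_4|)=E-2q$ to $E$. The factor $1/2$ for identical particles and $d^3p_1/(2\pi)^3=p_1^2dp_1/2\pi^2$ lead to Eq. (2).

On this range $s\le4qE$, and $\int s\,dP=4q^2(E-2q/3)$ lies between $\frac83q^2E$ and $4q^2E$. This gives Eq. (3). It also shows that $|\mathcal M|^2\ge cs/(1+s)$ implies (W1), and that $|\mathcal M|^2\le Cs(1+s)$ implies the first bound in (W2). The second bound in (W2) holds for any bounded total cross section, because $2\pi^2\int W\,dp_3/(p_1p_2)^2$ is the angular average of $v_{rel}\sigma$.

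Now consider Eq. (4). The larger of $|\hat t|$ and $|\hat u|$ lies in $[s/2,s]$. For $s>s_m$ it is never cut off, since $|\hat t_{cut}|<s_m/e$. The symmetrized matrix element is therefore at least $72\pi^2\alpha_s^2s/(s+m_D^2)$, with or without regularization. This proves (W1).

The inequality $s\le s_m$ is equivalent to $E-P\le2\varepsilon$. For $q\le\varepsilon$ it holds on the whole range of $P$, so the regularized kernel has the form (3) there. For $s>s_m$ we have $s_m\ge4\varepsilon^2$ and thus $|\hat t_{cut}|\ge c$. Hence $|\mathcal M|^2\le Cs^2$, and $\sigma\le C\ln(1+m_D^2/|\hat t_{cut}|)$ is bounded. The jumps of the integrand form a null set in $(P,\phi)$, so $W$ is continuous in the momenta and in $m_D$ by dominated convergence. This proves (W2).

## APPENDIX B: ENTROPY PRODUCTION OF THE GAS

We prove Proposition 1. Dividing $W$ by $\kappa$, we set $\kappa=1$, and we write $D=D^g_\rho$. We use throughout

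$$D\ge\int_{q>\rho}dp_1dp_3dp_4\,W\prod_i(1+f_i)\,(u_1u_2-u_3u_4)^2.\tag{B1}$$

### 1. Particles at intermediate momenta

There is $L\ge2$, depending only on $\Lambda$, such that every state in $X_\Lambda$ has

$$\int_{1/L}^Lg\,dp\ge c .\tag{B2}$$

To see this, use $h(f)\le\beta pf-\ln(1-e^{-\beta p})$ with $\beta=1/(4\Lambda^2)$. The entropy in a set $Z$ is then at most $1/(4\Lambda)+\int_Zp^2|\ln(1-e^{-\beta p})|\,dp$. We choose $L$ and $c'$ so that this is at most $1/(2\Lambda)$ whenever $Z$ is the union of the complement of $[1/L,L]$ and a set of measure at most $c'$. If $g$ were below a sufficiently small constant $c''$ outside such a set, the total entropy would be below $1/\Lambda$. So $g\ge c''$ on a subset of $[1/L,L]$ of measure at least $c'$.

### 2. Particles at small momenta

Let $\delta\le1/(2L)$ and $M=G((4\rho,\delta))$. We claim that

$$M\le C\,(\delta+D^{1/4}).\tag{B3}$$

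Assume $M>0$ and put $\nu=M/(1056\Lambda)$. We consider the shells $[r,(1+\nu)r]\cap(4\rho,\delta)$ with $r\ge4\rho$ and distinguish two cases.

*Case 1: every shell has mass less than $M/4$.* Take the collisions $y+z\to x+(z+\omega)$ with $4\rho<x<y<\delta$, $\omega=y-x$ and $z\ge1/(2L)$. By (W1), $W\ge cx^2$, so

$$D\ge c\iint dx\,dy\,x^2f_xf_y\,J,\qquad J=\int_{1/(2L)}^\infty(u_yu_z-u_xu_{z+\omega})^2dz .$$

Let $\chi(z)=\min\{(z-\frac1{2L})_+,L\}$. This function is nondecreasing, and $\chi(z)-\chi(z-\omega)=\omega$ on $[1/L,L]$. Also $\int_{1/(2L)}^\infty g\,dz\le4L^2\Lambda$. Using $g_x\le1$ and Eq. (B2), we get

$$\int\chi(z)(g_yg_z-g_xg_{z+\omega})\,dz\ge\int[\chi(z)-\chi(z-\omega)]\,g_z\,dz-(1-g_y)\int\chi g\,dz\ge c\omega-\frac C{1+f_y}.$$

By Cauchy-Schwarz the left side is at most $C\sqrt J$. There is thus a constant $C_1$ such that $J\ge c\omega^2$ whenever $\omega f_y\ge C_1$, and

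$$D\ge c\iint_{x<y,\ \omega f_y\ge C_1}\Big(\frac\omega y\Big)^2G(dx)\,G(dy).$$

The pairs with $x<y/(1+\nu)$ have mass at least $M^2/2-M^2/4$, and they satisfy $\omega\ge\nu y/2$. The momenta $y<\delta$ with $f_y<2C_1/(\nu y)$ carry a mass of at most $C_1\delta^2/\nu$. If this exceeds $M/8$, then $M\le C\delta$. Otherwise the remaining pairs have mass at least $M^2/8$, and $D\ge c\nu^2M^2\ge cM^4$.

*Case 2: some shell has mass at least $M/4$.* Let $I$ be the part of this shell where $f\ge F:=M/(16\nu r^3)$. The rest has mass at most $2F\nu r^3=M/8$, so $\int_If\,dp\ge M/(16r^2)$.

Take $y,z\in I$, $x\in[r/4,r/2]$ and $x'=y+z-x\in[3r/2,3r]$. For these collisions $W\ge cr^3$. Put $w=\sqrt{(1+f_x)(1+f_{x'})}$. Then $w(1-u_xu_{x'})=w-\sqrt{f_xf_{x'}}\ge1$ and $1-u_yu_z\le1/F$, so

$$w\,(u_yu_z-u_xu_{x'})\ge1-w/F .$$

Since $w\le1+(f_x+f_{x'})/2$, the average of $w$ over $x$ is at most $1+32\Lambda/r^3\le33\Lambda/r^3=F/2$. The average of the square of the left side is therefore at least $1/4$. Equation (B1) gives

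$$D\ge c\,r^4\Big(\int_If\,dp\Big)^2\ge cM^2\ge cM^4 .$$

This proves Eq. (B3).

### 3. Proof of Proposition 1

If the proposition fails, there are states $G_n\in X_\Lambda$ with $\rho_n\to0$, $D_n\to0$, $\mathcal E_n\to\mathcal E$ and $G_n((4\rho_n,\infty))>N_{cr}(\mathcal E_n)+\eta$.

From now on $\chi\ge0$ is a smooth function supported in $(\frac1{2L},2L)$ with $\chi\ge1$ on $[1/L,L]$. By Eq. (B2), $\int\chi u_n\ge c$. Let $Z=[\frac1{8L},\frac1{4L}]$ and

$$\tilde u_n(y)=\frac{\int_Zdx\,u_n(x)\int dz\,\chi(z)\,u_n(y+z-x)}{|Z|\int\chi u_n\,dz}.$$

These functions are uniformly bounded and uniformly Lipschitz, because the dependence on $y$ can be shifted into $\chi$. A subsequence converges locally uniformly to a continuous function $\tilde u$.

Let $Y\subset(0,\infty)$ be a compact interval. For $y\in Y$, $x\in Z$ and $z\in\operatorname{supp}\chi$ the kernel is bounded below. Equation (B1) and Cauchy-Schwarz give $\int_Y(1+f_n)(u_n-\tilde u_n)^2dy\le C_YD_n$ for large $n$. Since $\int_Y(1+f_n)\,dy$ is bounded,

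$$\int_Y(1+f_n)(u_n-\tilde u)^2dy\to0.\tag{B4}$$

Hence $0\le\tilde u\le1$, and $\tilde u\not\equiv0$ by Eq. (B2). Passing to the limit in Eq. (B1) on compact sets gives $\tilde u_1\tilde u_2=\tilde u_3\tilde u_4$. In particular, $\tilde u(\frac{x+y}2)^2=\tilde u(x)\tilde u(y)$.

A zero of $\tilde u$ at $x$ would spread to $(x/2,\infty)$, and by iteration to all of $(0,\infty)$. So $\tilde u>0$, and $\ln\tilde u$ is affine. Thus $\tilde u^2=be^{-\beta p}$ with $0<b\le1$ and $\beta\ge0$. By Fatou's lemma, $\tilde f=\tilde u^2/(1-\tilde u^2)$ has energy $\tilde{\mathcal E}\le\mathcal E$, which forces $\beta>0$.

We have $f_n-\tilde f=(1+f_n)(1+\tilde f)(u_n^2-\tilde u^2)$, so Eq. (B4) gives $f_n\to\tilde f$ in $L^1(Y)$. Small momenta are controlled by Eq. (B3), and large momenta by $G_n((R,\infty))\le\Lambda/R$. Therefore $G_n((4\rho_n,\infty))\to\tilde N=\int p^2\tilde f\,dp$.

The ratio $\tilde N^4/\tilde{\mathcal E}^3$ is proportional to $\mathrm{Li}_3(b)^4/\mathrm{Li}_4(b)^3$. It increases with $b$, because $\mathrm{Li}_3^2\le\mathrm{Li}_2\mathrm{Li}_4$. Hence $\tilde N\le N_{cr}(\tilde{\mathcal E})\le N_{cr}(\mathcal E)$, a contradiction. ∎

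## APPENDIX C: ESTIMATES FOR THE CUTOFF EQUATION

### 1. Existence and H theorem

Order the arguments of $\mathcal K$ as $x\le y\le z$. In each of the three collisions $q\le x$ and $E\le2z$, so (W2) gives

$$k\le C\Big(\frac1{y^2z}+\frac x{y^2}\Big).\tag{C1}$$

With the cutoff $y\ge\rho$, so $k$ is bounded. In the quadratic term, $\int x^2k\,dx\le\kappa_1$. The right side of Eq. (7) is therefore a bounded polynomial map on the pairs $(N_0,p^2f)\in\mathbb R\times L^1([\rho,\infty))$, with either of the weights $1+p$ and $e^{ap}$. The Picard theorem gives a local solution. The loss terms have bounded rates, which preserves positivity. Conservation of $N$ and $\mathcal E$ makes the solution global in the first weight. All bounded measurable test functions are now allowed, as are those dominated by a weight whose moment is finite.

The bounded loss rate also gives $f\ge\rho e^{-p-C_\rho t}$ for $p\ge\rho$. So $h'(f)=-\ln g$ grows at most linearly in $p$, and we may differentiate $S$ under the integral. Taking $\varphi=-\ln g$ with $\varphi(0)=0$ and symmetrizing gives Eq. (16).

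### 2. The cubic term

The use of convex test functions in the symmetrized cubic term goes back to Refs. [11,12]. Let $x\le y\le z$ with $x\le\varepsilon$, and put $\omega=y-x$. All three collisions have the kernel (3), and

$$k(x;y,z)=\kappa_0\frac{z+x/3+\omega}{y^2z^2},\qquad k(y;x,z)=\kappa_0\frac{z+x/3}{y^2z^2}.$$

Adding the three terms, we find

$$\mathcal K=\frac{\kappa_0}{y^2z^2}\Big\{\omega\,\Delta\varphi(x;y,z)+\Big(z+\frac x3\Big)\big[\varphi(z+\omega)+\varphi(z-\omega)-2\varphi(z)\big]\Big\}+(k\Delta\varphi)(z;x,y).\tag{C2}$$

For convex $\varphi$ all three parts are nonnegative.

The cutoff never removes the collision $(x;y,z)$. It may remove $(z;x,y)$. It removes $(y;x,z)$ only if $x=0$ and $z-y<\rho$, and for convex $\varphi$ that term is nonpositive. With the cutoff we therefore still have, for convex $\varphi$,

$$\mathcal K\ge\frac{\kappa_0\,\omega}{y^2z^2}\,\Delta\varphi(x;y,z)\ge0.\tag{C3}$$

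We also need an upper bound, valid for all $x$, with or without the cutoff:

$$|\mathcal K|\le C\sup_{[0,y+z]}\Big(|\varphi'|+\frac{|\varphi''|}z\Big).\tag{C4}$$

For $x\le\varepsilon$ this follows from Eq. (C2). The three differences of $\varphi$ in it are at most $\omega z$, $\omega^2$ and $xy$ times $\sup|\varphi''|$, and $k(z;x,y)\le2\kappa_0/(yz^2)$. If the collision $(y;x,z)$ is removed, then $z\le2y$, and the term $(x;y,z)$ obeys the bound by itself. For $x>\varepsilon$, Eq. (C1) gives $k\le C/y$, while $|\Delta\varphi|\le2y\sup|\varphi'|$ in each collision.

### 3. Derivation of Eq. (18)

Take $\varphi=(1-p/\delta)_+$ with $\delta\le\varepsilon$. For $x>\varepsilon$ only the collision $(z;x,y)$ contributes to $\mathcal K$, and it is nonnegative. So $\mathcal K\ge0$ everywhere. For $x<\delta$ and $y,z\in[2\delta,4\delta]$ we have $\Delta\varphi(x;y,z)=\varphi(x)$ and $\omega\ge y/2$. Equation (C3) then gives $\mathcal K\ge\kappa_0\varphi(x)/(128\delta^3)$, which yields the first term of Eq. (18).

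The loss part of the quadratic term is at most $\kappa_1NM_\delta$. If $4\rho<\delta\le\min(\varepsilon,1/L)$, we keep in its gain part only $y,z\in[1/L,L]$ and $x\in[\delta/4,\delta/2]$. There $x^2k\ge c\delta^2$ and $\varphi(x)\ge1/2$. By Eq. (B2) the gain is at least $c\delta^3$.

### 4. Derivation of Eq. (20)

Let $a$ be small and put

$$\varphi=e^{ap}-1-ap-\tfrac12a^2p^2,\qquad \Phi=\int\varphi\,dG .$$

The constants below do not depend on $a$. We have $\Phi(0)\le Ca$ and $\int(e^{ap}-1)\,dG\le C(a+\Phi)$.

Since $\varphi'\le ae^{ap}$ and $\varphi''\le a^3pe^{ap}$, Eq. (C4) bounds the cubic term by $Ca(1+\Phi)^2$.

For two gas particles in the quadratic term, convexity gives

$$\Delta\varphi\le\varphi(y+z)-\varphi(y)-\varphi(z)\le(e^{ay}-1)(e^{az}-1).$$

These collisions contribute at most $C(a+\Phi)^2$.

The quadratic term with one condensate particle is

$$\kappa_0N_0\int_{z>2\rho}\frac{G(dz)}z\int_\rho^{z-\rho}\big[\varphi(x)+\varphi(z-x)-\varphi(z)\big]dx .$$

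The integrand lies between $-\varphi(z)$ and $0$. Its average over $[0,z]$ is at most $-\varphi(z)/2$, because the power series of $\varphi$ starts at third order. For $z\ge1$ and $\rho\le1/8$, the omitted end intervals change this by at most $\varphi(z)/4$. For $z<1$ we have $\varphi\le Ca$. So this term is at most $-\kappa_0N_0\Phi/4+Ca$.

As long as $\Phi\le\sqrt a$, we thus have

$$\frac{d\Phi}{dt}\le Ca-\tfrac14\kappa_0N_0\Phi .$$

By Eq. (19), whose proof did not use Eq. (20), this implies $\Phi\le C'a$ for $t\le1/\rho$. We choose $a$ so small that $C'a<\sqrt a$. Then $\Phi$ never reaches $\sqrt a$ on this interval, which proves Eq. (20).

## APPENDIX D: ENTROPY PRODUCTION OF COLLISIONS WITH THE CONDENSATE

We prove Proposition 2 for $\rho\le1/(2L)$. Put $\xi^2=D^c_\rho+\rho$ and $e(x,y)=u_xu_y-u_{x+y}$. Then $|e|\le1$ and

$$\iint_{x,y>\rho}(x+y)(1+f_x)\,e(x,y)^2\,dx\,dy\le\xi^2.\tag{D1}$$

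A large momentum $R$ will be fixed below.

### 1. An exponential profile at bounded momenta

Let $U(x)=\int_0^\infty e^{-y}u(x+y)\,dy$, so that $U'=U-u$. Equation (B2) gives $U(0)\ge c$. Since $u^2\le f$ and $N<\Lambda$, the integral of $u$ over $[2\sqrt\Lambda,2\sqrt\Lambda+1]$ is at most $1/2$, so $U(0)\le1-c$. Hence $b=1/U(0)-1$ lies in a compact subset of $(0,\infty)$ that depends only on $\Lambda$. Put $v(x)=e^{-bx}$.

Consider

$$r(x)=U(0)u(x)-U(x)=\int_0^\infty e^{-y}e(x,y)\,dy .$$

The function $e^{-2y}/(x+y)$ is integrable on $[0,R]\times[0,\infty)$. Equation (D1) and Cauchy-Schwarz therefore give $\int_0^R|r|\,dx\le C_R\xi$; the strips $x<\rho$ and $y<\rho$ contribute only $C_R\rho$. Solving $U'=-bU-r/U(0)$, we find $|U-U(0)v|\le C_R\xi$ on $[0,R]$. Thus

$$\int_0^R|u-v|\,dx\le C_R\,\xi .\tag{D2}$$

We now improve this to a weighted quadratic estimate. With the smooth $\chi$ of Appendix B3, let $V(x)=\int\chi(y)u(x+y)\,dy$. Then $V(0)\ge c$ and

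$$V(x)-v(x)V(0)=\int\big[\chi(y-x)-v(x)\chi(y)\big]\big[u(y)-v(y)\big]dy,$$

because the left side vanishes for $u=v$. By Eq. (D2) on $[0,R+2L]$, its modulus is at most $C_R\,x\,\xi$ for $x\le R$. Moreover, $|V(0)u(x)-V(x)|^2\le C\int\chi(y)e(x,y)^2dy$. We multiply by $1+f_x$ and use Eq. (D1), the bound $\int_0^Rx^2(1+f)\,dx\le C_R$, and $f=0$ on $(0,\rho)$. The result is

$$\int_0^R(1+f)(u-v)^2dx\le C_R\,\xi^2.\tag{D3}$$

### 2. The relative entropy

Put $\beta=2b$, $\gamma=v^2=e^{-\beta x}$ and $f_\beta=\gamma/(1-\gamma)$. Define

$$\ell(g|\gamma)=g\ln\frac g\gamma-g+\gamma,\qquad \mathrm{kl}(g|\gamma)=\ell(g|\gamma)+\ell(1-g|1-\gamma).$$

Direct substitution gives $(1+f)\,\mathrm{kl}(g|\gamma)=\beta xf-h(f)-\ln(1-\gamma)$. Therefore

$$H_\beta:=\int x^2(1+f)\,\mathrm{kl}(g|\gamma)\,dx=H+\Big[\beta\mathcal E+\frac{\pi^4}{45\beta^3}-S_{eq}\Big]<\infty .$$

The bracket is strictly convex in $\beta$ and has its minimum, zero, at $\beta=1/T$. Both $\beta$ and $T$ range over compact subsets of $(0,\infty)$, so

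$$H+c\,(\beta-1/T)^2\le H_\beta .\tag{D4}$$

We use the elementary bounds

$$\max\Big\{(\sqrt g-\sqrt\gamma)^2,\ \tfrac12(g-\gamma)^2\Big\}\le\ell(g|\gamma)\le\frac{(g-\gamma)^2}\gamma .$$

They imply $\mathrm{kl}\le(g-\gamma)^2/[\gamma(1-\gamma)]$, and $\mathrm{kl}\le5\ell$ when $\gamma\le1/2$. By the first of these and Eq. (D3), the momenta below $R$ contribute at most $C_R\xi^2$ to $H_\beta$.

### 3. Large momenta

For $z\ge R$, let $Z_z$ be the set of $x\in[z/3,2z/3]$ for which both $g_x$ and $g_y$, with $y=z-x$, are at most $e^{-az/6}$. By the exponential moment, the excluded set has measure at most $18Bz^{-2}e^{-az/6}$. So $|Z_z|\ge z/4$ if $R$ is large.

Let $2\vartheta=\min(a/6,\beta/3)$. For $x\in Z_z$ write $A=g_xg_y$, $g=g_z$, $\gamma=\gamma(z)$ and $\ell=\ell(g|\gamma)$. Since $\sqrt\gamma=v_xv_y$,

$$(\sqrt A-\sqrt\gamma)^2\le2e^{-2\vartheta z}\big[(u_x-v_x)^2+(u_y-v_y)^2\big].$$

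There are three cases.

(a) Suppose $g\le16\gamma$. Then $\ell\le25(\sqrt g-\sqrt\gamma)^2\le13\,\Gamma(A,g)+50(\sqrt A-\sqrt\gamma)^2$.

(b) Suppose $g>16\gamma$, and either $A\le4\gamma$ or $A\le e^{-\vartheta z}g$. Then $g-A\ge g/2$ for large $R$. Also $\ln(g/A)\ge c\ln(g/\gamma)$, where the second alternative uses $\ln(g/\gamma)\le\beta z$. Hence $\ell\le g\ln(g/\gamma)\le C\,\Gamma(A,g)$.

(c) Otherwise $g>16\gamma$, $A>4\gamma$ and $g<e^{\vartheta z}A$. Then $\ell\le\beta zg\le4\beta ze^{\vartheta z}(\sqrt A-\sqrt\gamma)^2$.

In cases (a) and (c) we have $g\le1/2$ for large $R$, that is, $1+f_z\le2$. In all cases, therefore,

$$(1+f_z)\,\ell\le C(1+f_z)\,\Gamma(g_xg_y,g_z)+Cze^{-\vartheta z}\big[(u_x-v_x)^2+(u_y-v_y)^2\big].$$

We multiply by $z$ and integrate over $x\in Z_z$ and $z\ge R$. For $R\ge3$ we have $\int_{R/3}^\infty(u-v)^2dx\le H_\beta$, so

$$\int_R^\infty z^2(1+f)\,\mathrm{kl}(g|\gamma)\,dz\le CD^c_\rho+CH_\beta\int_R^\infty z^2e^{-\vartheta z}dz ,$$

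with $C$ independent of $R$. We fix $R$ so that the last term is at most $H_\beta/2$. Adding the momenta below $R$ gives

$$H_\beta\le C\xi^2.\tag{D5}$$

Finally, $|f-f_\beta|=(1+f)(u+v)|u-v|/(1-\gamma)$. Below $R$ this gives $x^2|f-f_\beta|\le Cx(1+f)|u-v|$, whose integral is at most $C\xi$ by Eq. (D3) and Cauchy-Schwarz. Above $R$ the integral is at most $C\sqrt{H_\beta}$, because $\int x^2(1+f)(u+v)^2dx\le C$. So $\int x^2|f-f_\beta|\,dx\le C\xi$. By Eqs. (D4) and (D5), $H\le C\xi^2$ and $\int x^2|f_\beta-f_{eq}|\,dx\le C\xi$. This proves Eq. (21). ∎

## APPENDIX E: THE LIMIT $\rho\to0$ AND THE ONSET TIME

### 1. Convergence to a measure solution

Let $I(t)=\int_{p>0}G_t^\rho(dp)/p$. Summing Eq. (12) over dyadic shells shows that $I$ is bounded in $L^2(0,\tau)$, uniformly in $\rho$. By Eq. (C4), $|\frac d{dt}\int\varphi\,dG^\rho_t|\le C(1+I)$ for every admissible $\varphi$. The energy bound gives tightness. By the Arzelà-Ascoli theorem a subsequence converges weakly to some $G_t$ for every $t$. The limit conserves $N$, and by Eq. (20) also $\mathcal E$. It satisfies Eq. (12) by Fatou's lemma.

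To pass to the limit in Eq. (7), take a continuous function $0\le\psi\le1$ with $\psi=1$ on $[0,\delta/2]$ and $\psi=0$ on $[\delta,\infty)$. Replace $G$ by

$$\hat G=\Big(\int\psi\,dG\Big)\delta_0+(1-\psi)G,\qquad \|G-\hat G\|\le2G\big((0,\delta)\big).$$

By Eq. (C4), and because $\mathcal K$ vanishes when two arguments are zero, this changes the collision terms by at most $CG((0,\delta))(1+I)$. By Eq. (12) the time integral of this error tends to zero with $\delta$, uniformly in $\rho$. The same holds for the limit $G_t$.

The measures $\hat G^\rho_t$ converge weakly on $\{0\}\cup[\delta/2,\infty)$. On this set the quadratic and cubic kernels of Eq. (7) are bounded and continuous. Indeed, when $y+z-x\to0$, either $k\to0$, or one of $y,z$ is zero and $\Delta\varphi\to0$. For the same reason the kernels with cutoff converge uniformly to those without. Letting first $\rho\to0$ and then $\delta\to0$ proves Eq. (7) for $G_t$.

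### 2. Bounds on the onset time

Let $f_{init}$ be bounded and put $Y=\sup f+N_0/\rho^3$ in the cutoff problem. We drop the loss terms and use $\int(1+p^2)f\,dp\le Y+2N$. Since $qE\le2p_3p_4$, (W2) gives $W\le C\kappa_1p_1^2(1+p_3^2)(1+p_4^2)$. The gain of $f$ from collisions in the gas is thus at most $C\kappa_1(1+Y)(Y+N)^2$. The gain from collisions with the condensate is

$$\frac{\kappa_0N_0}{p^2}\Big[p\int_0^pf_yf_{p-y}\,dy+2\int_0^\infty(p+y)f_{p+y}(1+f_p+f_y)\,dy\Big]$$

at most, where $N_0/p^2\le\rho Y$. Also $dN_0/dt\le C\kappa_0N_0(Y+N)^2$. As $\kappa_0\le\kappa_1$,

$$Y(t)\le Y(0)+C\kappa_1\int_0^t(1+N+Y)^3dt'$$

with an absolute constant $C$. So $Y$ stays bounded, uniformly in $\rho$, up to the time $c/[\kappa_1(1+N+\sup f_{init})^2]$. Until then the limit has a bounded distribution function and no condensate. This proves $t_c>0$. For a constant cross section we have $\kappa_1=\kappa_0$, and the step distribution has $N=f_0/3$, so we obtain the lower bound in Eq. (14).

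For the upper bound, note that a constant cross section satisfies (W2) for every $\varepsilon$. The step distribution has $M_\delta(0)=N\delta^3/4$ for $\delta\le1$. Integrating Eq. (18) without its last term and letting $\rho\to0$ gives

$$\kappa_0\int_0^\tau G_t\big((2\delta,4\delta)\big)^2dt\le C\delta^3\big[\kappa_0N\tau+\ln(4/\delta^3)\big]$$

with an absolute constant $C$. We sum the square roots over $\delta=2^{-j/2}$, $j\ge0$, and obtain

$$\kappa_0\int_0^\tau G_t\big((0,4)\big)^2dt\le C(\kappa_0N\tau+1).$$

Before the onset, $G_t((0,4))\ge N-\mathcal E/4=13N/16$. Hence $\kappa_0N^2t_c\le C(\kappa_0Nt_c+1)$. For $N\ge2C$ this gives $t_c\le2C/(\kappa_0N^2)$, which is the upper bound in Eq. (14).

### 3. Self-consistent screening

For the regularized gluon matrix element, let

$$m_D^2=\frac{8N_c\alpha_s}\pi\int\min\Big(\frac1p,\frac p{\varepsilon^2}\Big)G(dp),$$

where $N_c$ is the number of colors. Above $\varepsilon$ this is the expression of Ref. [8]. By Eq. (B2) it lies between two positive constants on $X_\Lambda$, so (W1) and (W2) hold uniformly, with $\kappa_0(t)$ bounded above and below.

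In the cutoff problem we evaluate $m_D$ at the earlier time $\max(t-\rho,0)$. On each interval of length $\rho$ the kernel is then a known continuous function of time, and all estimates above apply. The functional $m_D$ is weakly continuous, the solutions are equicontinuous in time, and $W$ is continuous in $m_D$. The limit therefore solves the self-consistent equation and satisfies (i)–(iii) of Theorem 2.
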